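# On gravitational repulsion effect in models without symmetry in Poincaré gauge theory of gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitating models filled by a barotropic fluid and a scalar field are studied in Poincaré gauge theory of gravity with no symmetry assumed, for a seven-parameter family of quadratic Lagrangians. The analytic solutions that pass nondegenerately through the limiting energy density with regular metric and matter are classified. The 3-geometry at the limiting density can be prescribed arbitrarily. An exact local criterion of gravitational repulsion is derived, which does not involve the spatial curvature. With positive vacuum energy and a suitable equation of state, every closed analytic Riemannian 3-manifold, after sufficient enlargement, is the bounce surface of a causally geodesically complete universe.

## 1. Introduction

In general relativity (GR), matter obeying the usual energy conditions focuses geodesics, and singularities arise whether or not space-time is symmetric [1]. A repulsion mechanism proposed as a remedy should therefore be examined without symmetry as well.

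Poincaré gauge theory of gravity (GTG) offers such a mechanism. Minkevich derived generalized cosmological Friedmann equations (GCFE) for homogeneous isotropic models [2]. They restrict the matter variables by $Z\equiv1+\alpha(\rho-3p)\ge0$, where $\alpha$ is a coupling constant. In [3] he found the conditions of gravitational repulsion near the bound $Z=0$ for a fluid and a scalar field, and pointed to inhomogeneous anisotropic models as the next problem. His later treatments of the limiting density, which use a second torsion function, are also homogeneous and isotropic [4, 5].

The GCFE also occur in Palatini $R+R^2$ gravity [6], where the known results beyond isotropy are negative. Barragán and Olmo showed that any Bianchi I shear diverges at $Z=0$, and obtained regular Bianchi I bounces only in a different theory [7]. Koivisto found singular behaviour of linear perturbations at the dust bounce, and left the nonlinear problem open [8]. To my knowledge, no exact solution without symmetry has been shown to pass through the bound.

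The closest mathematical work concerns GR. The quasi-isotropic expansions [9] and isotropic singularities [10] have a 3-metric as free data. Existence was proved by Newman and Claudel for radiation, and by Anguige and Tod for $p=w\rho$ with $0<w\le1$ [11]. Below, the auxiliary metric $Zg$ has a singularity of this type, and I borrow from those papers the idea of giving data on it. Their theorems do not apply, since the source of $Zg$ is not a fluid with a linear equation of state. Future stability of accelerated expansion in GR is also well developed [12].

The present paper extends the repulsion effect of [3] to models without symmetry. Section 2 gives the gravitational equations. In Section 3 the regular solutions near the bound are classified and constructed. Section 4 derives the repulsion criterion. In Section 5 the solutions are continued to all times.

## 2. Gravitational equations without symmetry assumptions

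We use the signature $(-+++)$ and units $8\pi G=c=1$. The Lagrangian of [3], built from the curvature $F$ and the torsion $S$, is

$$
\begin{aligned}
\mathcal L_G={}&f_0F+F^{\alpha\beta\mu\nu}(f_1F_{\alpha\beta\mu\nu}+f_2F_{\alpha\mu\beta\nu}+f_3F_{\mu\nu\alpha\beta})+F^{\mu\nu}(f_4F_{\mu\nu}+f_5F_{\nu\mu})+f_6F^2\\
&+S^{\alpha\mu\nu}(a_1S_{\alpha\mu\nu}+a_2S_{\nu\mu\alpha})+a_3S^\alpha{}_{\mu\alpha}S_\beta{}^{\mu\beta},
\end{aligned}
$$

with $f_0=1/2$. Put $f_*=f_1+\frac12f_2+f_3$, $f=f_*+f_4+f_5+3f_6$ and $\alpha=f/(3f_0^2)$. We assume $\alpha\ne0$ and

$$
a\equiv2a_1+a_2+3a_3=0,\qquad 4f_*+f_4+f_5=0. \tag{1}
$$

The first condition is the one used in [3]. The second is additional, but it does not restrict $\alpha$ and so leaves the GCFE unchanged.

As in [3], we take the torsion to be of trace type. More precisely, the Lorentz connection is the Levi-Civita connection of a rescaled tetrad. Then $S_{\alpha\mu\nu}=g_{\alpha\mu}v_\nu-g_{\alpha\nu}v_\mu$, and the curvature has the Riemann symmetries. At such a configuration, arbitrary variations of the tetrad components of $F$ and $S$ change the quadratic terms by

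$$
2f_*F^{\alpha\beta\mu\nu}\delta F_{\alpha\beta\mu\nu}+2(f_4+f_5)F^{\mu\nu}\delta F_{\mu\nu}+2f_6F\delta F+2a\,v^\nu\delta S^\alpha{}_{\alpha\nu}.
$$

By (1), this is the variation of $\frac13fF^2$ plus $f_*$ times the Euler density. By homogeneity the values of these expressions agree too. The Euler density is a divergence, so the field equations are those of $\frac12F+\frac14\alpha F^2$.

For the latter Lagrangian and spinless matter, the connection equation says that the tetrad multiplied by $|Z|^{1/2}$ is torsion-free, where $Z=1+\alpha F$ (see [13]). So in that case our ansatz is no restriction. The tetrad equation is $ZF_{\mu\nu}-\frac12(F+\frac12\alpha F^2)g_{\mu\nu}=T_{\mu\nu}$. Its trace gives $F=\Theta\equiv-T^\mu{}_\mu$. Hence

$$
Z\,G_{\mu\nu}[Zg]+Ug_{\mu\nu}=T_{\mu\nu},\qquad Z=1+\alpha\Theta,\qquad U=\frac{(Z-1)^2}{4\alpha}. \tag{2}
$$

For Robertson–Walker metrics these are the GCFE. In terms of the Levi-Civita connection of $g$, equation (2) reads

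$$
ZG_{\mu\nu}-\nabla_\mu\nabla_\nu Z+g_{\mu\nu}\Box Z+\tfrac32X_{\mu\nu}-\tfrac34g_{\mu\nu}X^\lambda{}_\lambda+Ug_{\mu\nu}=T_{\mu\nu},\qquad X=\frac{dZ\otimes dZ}{Z}. \tag{3}
$$

The matter consists of a fluid and a scalar field $\phi$ with potential $V$, which do not interact. The fluid has velocity $u$, number density $n=\exp\nu>0$, energy density $\rho_m(n)$ and pressure $p_m=n\,d\rho_m/dn-\rho_m$. We assume $\rho_m+p_m>0$. Thus

$$
T=(\rho_m+p_m)\,u\otimes u+d\phi\otimes d\phi+\left[p_m-\tfrac12(\nabla\phi)^2-V\right]g .
$$

The case without a scalar field is $\phi=\mathrm{const}$, $V=\Lambda$. We write

$$
c_s^2=\frac{dp_m}{d\rho_m},\qquad Y=(\rho_m+p_m)(3c_s^2-1)=-\frac{d}{d\nu}(\rho_m-3p_m).
$$

A *regular solution* consists of smooth $g,n,u,\phi$ obeying the matter equations, such that $Z\ne0$ on a dense set and (3) holds there. As in [3], regularity refers to the metric and the matter. The torsion is proportional to $d\ln|Z|$ and is unbounded at $Z=0$, as it already is in isotropic models.

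For an arbitrary function $\psi$, define

$$
\begin{aligned}
E_{\mu\nu}&=\psi^2G_{\mu\nu}-2\psi\nabla_\mu\nabla_\nu\psi+4\nabla_\mu\psi\nabla_\nu\psi+\Big[2\psi\Box\psi-(\nabla\psi)^2+\frac{(\psi^2-1)^2}{4\alpha}\Big]g_{\mu\nu}-T_{\mu\nu},\\
W&=6\Box\psi-R\psi+\psi(\psi^2-1)/\alpha,\qquad C=1+\alpha\Theta-\psi^2,
\end{aligned} \tag{4}
$$

where $R$ is the scalar curvature of $g$. If $Z=\psi^2$, equation (3) is $E=0$. Whenever the matter equations hold, direct calculation gives

$$
\nabla^\mu E_{\mu\nu}=W\nabla_\nu\psi,\qquad E^\mu{}_\mu=\psi W+C/\alpha. \tag{5}
$$

## 3. Regular solutions near the bound $Z=0$

We first find what regularity requires, assuming nothing about the shape of the set $\Sigma=\{Z=0\}$. Put $\theta=\nabla_\mu u^\mu$.

**Theorem 1.** *In a regular solution, $Z=\psi^2$ near every point of $\Sigma$, with $\psi$ smooth and $d\psi$ timelike. Thus $\Sigma$ is a smooth spacelike hypersurface, and $Z\ge0$ throughout a connected space-time if $\Sigma$ is nonempty. On $\Sigma$ the velocity $u$ is normal, $\phi$ is locally constant, and the second fundamental form is pure trace. Moreover, with $\Pi$ the normal derivative of $\phi$,*

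$$
-4(\nabla\psi)^2=\rho_m+p_m+\Pi^2,\qquad M\theta=-6\Pi V',\qquad M\equiv Y+2\Pi^2. \tag{6}
$$

*Proof.* Equation (3) can be solved algebraically for $X$, so $X$ extends smoothly across $\Sigma$. By density, (3) and $dZ\otimes dZ=ZX$ hold everywhere. In particular $dZ=0$ at any point $P\in\Sigma$.

Suppose $X(P)=0$. In coordinates centred at $P$ we have $ZX=O(|x|^3)$, so $dZ=O(|x|^{3/2})$ and the Hessian of $Z$ vanishes at $P$. Then (3) gives $T=Ug$ at $P$. This is impossible, because $T(k,k)>0$ for every null $k\neq0$.

We may therefore choose a vector field $\xi$ near $P$ with $X(\xi,\xi)=\pm1$. The smooth function $\psi=\xi Z$ satisfies $Z=\pm\psi^2$, and $X=\pm4\,d\psi\otimes d\psi$. At $P$, equation (3) becomes

$$
\pm\left[4\,d\psi\otimes d\psi-(\nabla\psi)^2g\right]=T-Ug .
$$

Contracting with null vectors shows that the sign is plus and that $d\psi$ annihilates no null vector. So $d\psi$ is timelike. The open set $\{Z<0\}$ has no boundary points, which gives the assertion on the sign of $Z$.

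The tensor $4\,d\psi\otimes d\psi-(\rho_m+p_m)u\otimes u-d\phi\otimes d\phi$ is a multiple of $g$ at $P$. Its rank is at most three, so it vanishes. Hence $u$ and $d\phi$ are parallel to $d\psi$, and the first relation in (6) holds.

For the remaining assertions take Gaussian coordinates, $g=-dt^2+h(t)$, with $\Sigma=\{t=0\}$. Let $e_a$ be a spatial orthonormal frame, parallel along the $t$-lines. Write the second fundamental form as $K_{ab}=\sigma_{ab}+\frac13K\delta_{ab}$. Let $D_a$, $\Delta$ and $r_{ab}$ be the connection, Laplacian and Ricci tensor of $h$, and let $r=r_{aa}$.

Put $\Pi=\dot\phi$, $w_a=e_a\phi$ and $u=\Gamma\partial_t+u_ae_a$, where $\Gamma=\sqrt{1+u_au_a}$. The frame and the matter obey

$$
\dot e_a=-K_{ab}e_b,\quad \dot\phi=\Pi,\quad \dot\Pi=-K\Pi+D_aw_a-V',\quad \dot w_a=e_a\Pi-K_{ab}w_b, \tag{7}
$$

$$
\begin{aligned}
&\Gamma\dot\nu+u_ae_a\nu+\dot\Gamma+K\Gamma+D_au_a=0,\\
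&\Gamma\dot u_a+u_bD_bu_a+\Gamma K_{ab}u_b+c_s^2\left[e_a\nu+u_a(\Gamma\dot\nu+u_be_b\nu)\right]=0 .
\end{aligned} \tag{8}
$$

The trace-free (TF) part of $E_{ab}=0$ is

$$
\psi^2(\dot\sigma_{ab}+K\sigma_{ab})+2\psi\dot\psi\sigma_{ab}=\left[2\psi D_aD_b\psi-4D_a\psi D_b\psi-\psi^2r_{ab}+(\rho_m+p_m)u_au_b+w_aw_b\right]^{TF}. \tag{9}
$$

Since $\psi,u_a,w_a=O(t)$ and $\dot\psi\ne0$, the terms of order $t$ give $\sigma_{ab}=0$ on $\Sigma$.

Finally, $\Theta=\rho_m-3p_m+4V-\Pi^2+w_aw_a$. On a slice where $u_a=w_a=0$, equations (7) and (8) give $\theta=K$ and

$$
\dot\Theta=MK+6\Pi V'. \tag{10}
$$

On $\Sigma$ we have $\dot Z=0$, so this expression vanishes. ∎

Thus the restriction $Z\ge0$ of [3] holds without symmetry. The only further data left on $\Sigma$ are its metric and the matter values. We now show that the metric is entirely free, using a standard Fuchsian form of the Cauchy–Kovalevskaya theorem (cf. [14]).

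**Lemma 1.** *Let $N$ be a constant diagonal matrix with nonnegative entries. Let $\Phi$ and $y_0(x)$ be analytic, with $Ny_0=0$. Then*

$$
\dot y+Ny/t=\Phi(t,x,y,\partial_xy),\qquad y(0,x)=y_0(x),
$$

*has exactly one formal power series solution in $t$, and it converges locally. The solution is analytic in any parameter on which $\Phi$ and $y_0$ depend analytically.*

*Proof.* Subtracting $y_0$, we may take $y_0=0$. The coefficient of $t^k$ is $(k+N)^{-1}$ times an expression in the earlier coefficients. The entries of this matrix lie between $0$ and $1/k$. The series is therefore majorized by the solution of the problem with $N=0$ and with $\Phi$ replaced by a majorant. That solution converges by the Cauchy–Kovalevskaya theorem. A parameter is treated as one more variable $x$. ∎

**Theorem 2.** *Let $\rho_m(n)$ and $V$ be analytic, and let $(\Sigma,\gamma)$ be any analytic Riemannian 3-manifold. Choose a constant $\phi_0$ and analytic functions $n_0>0$, $\Pi_0$ on $\Sigma$ such that*

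$$
1+\alpha\left[\rho_m(n_0)-3p_m(n_0)+4V(\phi_0)-\Pi_0^2\right]=0,\qquad M\ne0 .
$$

*Then near $\Sigma$ there is an analytic regular solution whose bound $Z=0$ is $(\Sigma,\gamma)$, with these values of $n,\phi,\Pi$. It is unique in Gaussian coordinates. Every smooth regular solution with these data has the same Taylor series at $\Sigma$.*

*Proof. Reduced equations.* Regard $\psi$ as an independent unknown. Impose (7)–(9), $\ddot C=0$ and $W=0$. The last equation is

$$
6(\ddot\psi+K\dot\psi-\Delta\psi)+\psi\left[2\dot K+\tfrac43K^2+\sigma_{ab}\sigma_{ab}+r+(1-\psi^2)/\alpha\right]=0 . \tag{11}
$$

By (5) and Theorem 1, every regular solution obeys this system. Put

$$
\psi=tb,\qquad \zeta=2\dot b+Kb,\qquad J=(u_a,w_a)=t\tilde J=t(\tilde u_a,\tilde w_a).
$$

Then $\dot b=\frac12(\zeta-Kb)$, and (9), (11) become

$$
\dot\sigma_{ab}+\frac2t\sigma_{ab}=-\Big(K+\frac{2\dot b}b\Big)\sigma_{ab}+\Big[\frac{2D_aD_bb}b-r_{ab}+\frac{(\rho_m+p_m)\tilde u_a\tilde u_b+\tilde w_a\tilde w_b-4D_ab\,D_bb}{b^2}\Big]^{TF}, \tag{12}
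$$

$$
\dot\zeta+\frac2t\zeta=\frac b3\Big[\dot K-\frac43K^2-\sigma_{ab}\sigma_{ab}-r-\frac{1-t^2b^2}\alpha\Big]-K\dot b+2\Delta b . \tag{13}
$$

Near $u_a=0$, equations (8) can be solved analytically for $\dot\nu$ and $\dot u_a$. So the variables $z=(e_a^i,\nu,u_a,\phi,\Pi,w_a,b)$ have time derivatives that are analytic functions of $(z,\partial_xz,K,\sigma,\zeta)$. In the matter equations, and hence in $\dot\Theta$, the shear occurs only multiplied by components of $J$. The expression $\dot\Theta$ is affine in $K$, with a coefficient $\mathcal M$ that equals $M$ when $J=0$.

Now expand $\ddot C=0$, that is, $\alpha\ddot\Theta=2\dot\psi^2+2\psi\ddot\psi$, and eliminate $\ddot\psi$ by (11). The derivative $\dot\sigma$ appears only in products $J\dot\sigma=\tilde J\,t\dot\sigma$, which are nonsingular by (12). We obtain

$$
\left(\psi^2+\tfrac32\alpha\mathcal M\right)\dot K=\Phi_K, \tag{14}
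$$

where $\Phi_K$ is analytic in $t,z,\partial_xz,\partial_x^2z,K,\sigma,\zeta,\partial_xK,\partial_x\sigma,\tilde J$. The coefficient of $\dot K$ is nonzero at $t=0$. We substitute this $\dot K$ into (13).

The initial values are the given data, a local analytic orthonormal frame of $\gamma$, and

$$
J=0,\quad \sigma=0,\quad \zeta=0,\quad b=\tfrac12\sqrt{\rho_m+p_m+\Pi_0^2},\quad K=-6\Pi_0V'/M .
$$

For a regular solution these values are forced by Theorem 1 and by (13), once the sign of $\psi$ is fixed.

*Formal solution.* Suppose the unknowns are known through order $t^k$. The equations for $z$ give its coefficient of order $k+1$, and hence give $\tilde J$ through order $k$. Then (12)–(14) give the coefficients of order $k+1$ of $\sigma,\zeta,K$. So there is exactly one formal solution. This proves both uniqueness statements.

*Convergence.* Let $j(z,\partial_xz,K,\sigma)$ be the right-hand side of the equations for $\dot J$, and set $\eta=\tilde J-j$. From $\tilde J+t\,\partial_t\tilde J=j$ we get

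$$
\dot\eta+\eta/t=-\partial_tj,\qquad \eta(0)=0 .
$$

In $\partial_tj$, too, $\dot\sigma$ occurs only multiplied by $J$, so the right-hand side is nonsingular. The formal series $y=(z,\partial_xz,K,\sigma,\zeta,\eta)$ therefore satisfies a system of the form in Lemma 1. The matrix $N$ equals $2$ on $\sigma$ and $\zeta$, $1$ on $\eta$, and $0$ elsewhere. Hence the series converges.

*Remaining equations.* By (7), $w_a-e_a\phi$ obeys a linear homogeneous ordinary differential equation, so it stays zero. Initially $C=0$, and $\dot C=0$ by (10). Thus $C\equiv0$ and $Z=t^2b^2$.

By (5), $E$ is trace-free and divergence-free. By (9) it has $E_{ab}=\frac13E_{00}\delta_{ab}$. The equation $\nabla^\mu E_{\mu\nu}=0$ is then a nonsingular linear homogeneous Cauchy–Kovalevskaya system for $E_{00}$ and $E_{0a}$. At $t=0$, the choice of $b$ makes $E$ a multiple of $g$, and so $E=0$ there because its trace vanishes. Hence $E\equiv0$.

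The local solutions agree on overlaps by uniqueness. ∎

A symmetry of the solution preserves $Z$, so it restricts to a symmetry of $\gamma$. If $\gamma$ has no Killing vectors, neither has the solution.

## 4. Gravitational repulsion effect at the bound

Let $\tau$ be proper time along the fluid. Define the local scale factor $\ell$ by $d\ln\ell/d\tau=\theta/3$. The acceleration considered in [3] generalizes to

$$
\mathcal A=\frac1\ell\frac{d^2\ell}{d\tau^2}=\frac13\frac{d\theta}{d\tau}+\frac{\theta^2}9,
$$

and repulsion means $\mathcal A>0$. On $\Sigma$, equations (8) give the 4-acceleration of the fluid as $A_a=\dot u_a=-c_s^2D_a\nu$.

**Theorem 3.** *For every regular solution, at every point of $\Sigma$,*

$$
\begin{aligned}
3M\mathcal A={}&\frac{\rho_m+p_m+\Pi^2}{2\alpha}+6\left(V'^2-\Pi^2V''\right)+\theta^2\Big[\frac{dY}{d\nu}+\frac43(\Pi^2-Y)\Big]\\
&+2\left[\Pi\Delta\Pi-|D\Pi|^2+\Pi A_aD_a\Pi+\Pi^2(D_aA_a+A_aA_a)\right].
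\end{aligned} \tag{15}
$$

*Proof.* On $\Sigma$ we have $d^2/d\tau^2=\partial_t^2+A_ae_a$ on scalars. Differentiating $\theta=\dot\Gamma+K\Gamma+D_au_a$ gives

$$
d\theta/d\tau=\dot K+D_aA_a+A_aA_a .
$$

Since $d\nu/d\tau=-\theta$,

$$
\frac{d^2}{d\tau^2}(\rho_m-3p_m)=Y\frac{d\theta}{d\tau}-\frac{dY}{d\nu}\theta^2 .
$$

By (7), with $w_a=0$ on $\Sigma$,

$$
\begin{aligned}
\frac{d^2}{d\tau^2}(4V-\Pi^2+w_aw_a)={}&6\Pi^2V''-(6V'+4\theta\Pi)(V'+\theta\Pi)+2\Pi^2\dot K\\
&-2\Pi\Delta\Pi+2|D\Pi|^2-2\Pi A_aD_a\Pi .
\end{aligned}
$$

The sum of the last two expressions is $\alpha^{-1}d^2Z/d\tau^2=2b^2/\alpha$. Eliminating $\dot K$ and using both relations (6) gives (15). ∎

The curvature of $\gamma$ does not enter (15).

a) Consider a fluid without a scalar field, with $Y\ne0$ on $\Sigma$. Then $n$ is locally constant on $\Sigma$ and $K_{ab}=0$ there. The solution is even in $t$. Restoring $G$, we obtain

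$$
\mathcal A=\frac{4\pi G}{3\alpha\,(3c_s^2-1)} . \tag{16}
$$

So if $\alpha(3c_s^2-1)>0$, every fluid element bounces with the same acceleration, however curved or irregular the 3-geometry is.

The geometry does affect the evolution. With coefficients evaluated on $\Sigma$ and $8\pi G=1$, equations (12) and (13) give

$$
\sigma_{ab}=-\frac t3\,r_{ab}^{TF}+O(t^3),\qquad Z=\frac{\rho_m+p_m}4\,t^2\Big[1-\frac{24\mathcal A+r+1/\alpha}{18}\,t^2+O(t^4)\Big].
$$

The shear and the density gradients are thus nonzero in general. This is consistent with [7]. In Bianchi I models $r_{ab}=0$, and the only regular solution is the isotropic one.

b) With a scalar field and $M\neq0$, repulsion at the bound holds exactly when the right-hand side of (15) has the sign of $M$. For homogeneous data, (15) agrees with equation (14) of [3] at $Z=0$. The second line of (15) is the effect of inhomogeneity.

If $Y>0$, the condition $Z=0$ gives $A_a=2c_s^2\Pi D_a\Pi/Y$. At a critical point of $\Pi$ the second line is then

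$$
2\Pi\Delta\Pi\left(1+2c_s^2\Pi^2/Y\right).
$$

Since $\Delta\Pi$ is free, inhomogeneity of the scalar field can strengthen the repulsion or locally reverse it.

## 5. Geodesically complete models

We now assume that $\rho_m$, $p_m$ and $c_s^2$ are analytic functions of $\varpi=n^s$ on $\varpi\ge0$, for some $s>0$. At $\varpi=0$ we require $\rho_m=p_m=0$ and $c_s^2<1/3$. The potential $V$ is analytic.

Call an analytic flat homogeneous isotropic regular solution, with Hubble parameter $H$, *admissible* if it exists for all $t$ and satisfies the following conditions.

1. $Z=0$ exactly at $t=0$, and $Z+\frac32\alpha M\ne0$ for all $t$.
2. As $t\to\pm\infty$, we have $n\to0$, $H\to\pm H_\pm$ and $Z\to Z_\pm$, with $H_\pm,Z_\pm>0$.
3. If a scalar field is present, then $\Pi\to0$ and $\phi\to\phi_\pm$, with $V'(\phi_\pm)=0$ and $V''(\phi_\pm)>0$.

Such solutions exist. Take no scalar field, $V=\Lambda>0$ and $\rho=\rho_m+\Lambda$. The first GCFE is

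$$
\left(Z+\tfrac32\alpha Y\right)^2H^2=\tfrac13Z(\rho+U),\qquad \rho+U=\tfrac34(\rho_m+p_m)+\tfrac14\Theta Z .
$$

Suppose that $Z(n)>0$ on $[0,n_*)$ and $Z(n_*)=0$. Suppose also that $Z+\frac32\alpha Y$ and $\rho+U$ are positive on $[0,n_*]$. By (16) the model expands after $t=0$. The function $H(n)$ is positive on $(0,n_*)$ and tends to $\sqrt{\Lambda/3}$ as $n\to0$. The equation $\dot n=-3Hn$ then shows that the solution is admissible. Two examples are:

- $\alpha>0$ with Zeldovich's equation of state $\rho_m=mn+\kappa n^2$, $p_m=\kappa n^2$ [15], where $m>0$ and $\alpha m^2<64\kappa$. Here $Z+\frac32\alpha Y=1+\alpha(4\Lambda+4\kappa n^2-\frac12mn)>0$. This matter is dust-like at low density and stiff at high density.
- $-1/(4\Lambda)<\alpha<0$ with $p_m=w\rho_m$ and $0\le w<1/3$. Here $\alpha Y\ge0$ and $\Theta>0$.

To continue inhomogeneous solutions to infinite time we need one more lemma. Its proof uses Nagumo's estimate [16].

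**Lemma 2.** *Let $\bar y(t)$, $t\ge0$, solve $\dot y=\mathcal F(y)$ and converge to a point where all eigenvalues of $D\mathcal F$ have negative real part. Let $\mathcal F$ and the matrices $\mathcal G^i$ be analytic near the closure of this orbit, with $\mathcal G^i(\bar y(t))=0$. If the initial data are holomorphic on the unit polydisc and within a sufficiently small $\delta$ of $\bar y(0)$, then*

$$
\dot y=\mathcal F(y)+\mathcal G^i(y)\,\partial_iy \tag{17}
$$

*has a solution for all $t\ge0$ on the polydisc of radius $1/2$. It is analytic in $(t,x)$, and $|y-\bar y|\le\mathrm{const}\cdot\delta$.*

*Proof.* The difference $v=y-\bar y$ obeys

$$
\dot v=D\mathcal F(\bar y)v+\sum_{m\ge2}Q_m .
$$

Here $Q_m$ is $m$-linear in $v$, with at most the last argument differentiated. By Cauchy's estimates its coefficients have norm at most $B^m$, for some $B$ independent of $t$. Since $D\mathcal F(\bar y(t))$ converges to a stable matrix, the linear propagator satisfies $\|P(t,t')\|\le C_0\exp[-\omega(t-t')]$ for some $\omega>0$.

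Define $v_1=P(t,0)v(0)$ and, for $k\ge2$,

$$
v_k=\int_0^tP(t,t')\sum_{m\ge2}\ \sum_{k_1+\dots+k_m=k}Q_m(v_{k_1},\dots,v_{k_m})\,dt' .
$$

Let $d(x)\le1$ be the distance to the boundary of the polydisc, and put $\chi(t)=2-\exp(-\omega t)$. We claim that

$$
|v_k|\le\beta_k\exp(-\omega t)\,(\chi/d)^{k-1}. \tag{18}
$$

This holds for $k=1$ with $\beta_1=C_0\delta$. Nagumo's estimate says that a holomorphic function bounded by $d^{-j}$ has first derivatives bounded by $3(j+1)d^{-j-1}$. By induction, each term $Q_m$ above is therefore at most

$$
\mathrm{const}\cdot B^mk_m\,\beta_{k_1}\cdots\beta_{k_m}\exp(-2\omega t')\,\chi^{k-m}d^{-(k-m+1)} .
$$

Now $\exp(-\omega t')\,dt'=d\chi/\omega$, so the time integration supplies a factor $1/(k-m+1)\le1/k_m$. Since $\chi/d\ge1$, this proves (18) with

$$
\beta_k=C_1\sum_{m\ge2}B^m\sum_{k_1+\dots+k_m=k}\beta_{k_1}\cdots\beta_{k_m},
$$

where $C_1$ is a constant. The generating function $\beta=\sum\beta_k\lambda^k$ satisfies

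$$
\beta=C_0\delta\lambda+\frac{C_1B^2\beta^2}{1-B\beta}.
$$

By the implicit function theorem it is analytic in $\delta\lambda$ near zero, so $\beta_k\le(C_2\delta)^k$. For $d>1/2$ we have $\chi/d\le4$. For small $\delta$ the series $\sum v_k$ then converges uniformly and gives the required solution.

For an analytic system (17), a solution that is $C^1$ in $t$ and holomorphic in $x$ is determined by its Cauchy data [17]. Near each time it therefore coincides with the Cauchy–Kovalevskaya solution, and so is analytic in $t$. ∎

**Theorem 4.** *Fix an admissible isotropic solution, and let $(\Sigma,\gamma)$ be any closed analytic Riemannian 3-manifold. For all sufficiently large $L$, take the solution of Theorem 2 with metric $L^2\gamma$ and with the constant values of $n,\phi,\Pi$ that the isotropic solution has at $t=0$. It extends to an analytic regular solution $g=-dt^2+h(t)$ on $\mathbb R\times\Sigma$.*

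*This space-time is timelike and null geodesically complete in both directions. The Riemann tensor of $g$ is bounded in the frame $(\partial_t,e_a)$. The quantities $\rho_m,u_a,\phi,\Pi,K_{ab},\mathcal A$ differ from their isotropic values by $O(1/L)$, uniformly on $\mathbb R\times\Sigma$.*

*Proof. Passage through the bound.* Put $\varepsilon=1/L$ and $e_a=\varepsilon\bar e_a$. Every spatial derivative in the reduced equations is taken along the frame. Written for $\bar e_a$, these equations are therefore analytic in $\varepsilon$, and at $\varepsilon=0$ their solution is the isotropic one.

By Lemma 1 and compactness, the solution exists for $|t|\le2t_1$, with $t_1>0$ independent of small $\varepsilon$. It is holomorphic on finitely many coordinate polydiscs whose halves cover $\Sigma$. On them it is within $O(\varepsilon)$ of the isotropic solution, and $e_a^i=O(\varepsilon)$.

*Equations for $t\ge t_1$.* Substitute $\psi=\sqrt{1+\alpha\Theta}$. Let $q=(\nu,u_a,\phi,\Pi,w_a)$, define $c_{ab}{}^d$ by $[e_a,e_b]=c_{ab}{}^de_d$, and take as unknowns

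$$
y=(e_a^i,\ c_{ab}{}^d,\ K,\ \sigma_{ab},\ \varpi,\ u_a,\ \phi,\ \Pi,\ w_a,\ e_aq).
$$

The scalar field variables are omitted if that field is absent. Equations (7) and (8) express $\dot q$ as an analytic function of $y$. We also have

$$
\begin{aligned}
&\dot\varpi=s\varpi\dot\nu,\qquad \partial_t(e_aq)=-K_{ab}e_bq+e_a(\dot q),\\
&\dot c_{ab}{}^d=c_{ab}{}^fK_{fd}-K_{af}c_{fb}{}^d-K_{bf}c_{af}{}^d+e_bK_{ad}-e_aK_{bd}.
\end{aligned}
$$

Equation (9) gives $\dot\sigma$. Equation (11) gives $\dot K$, whose coefficient is $2(Z+\frac32\alpha\mathcal M)/\psi$. By conditions 1 and 2, both this coefficient and $\psi$ stay away from zero near the isotropic orbit.

The connection coefficients are linear in $c_{ab}{}^d$. The tensor $r_{ab}$ is linear in their frame derivatives, up to terms quadratic in $c_{ab}{}^d$. All frame derivatives of $y$ thus enter linearly. We assign them to the second term of (17), including the whole of $e_a(\dot q)$. The system then has the form (17), with $\mathcal G^i$ linear in $e_a^i$. The isotropic solution, with $e_a^i=0$, is an orbit $\bar y$ of $\mathcal F$ on which $\mathcal G^i=0$.

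We now compute $D\mathcal F$ at its future limit.

- The variables $e_a^i$, $c_{ab}{}^d$ and $e_aq$ have eigenvalue $-H_+$, and $\varpi$ has eigenvalue $-3sH_+$.
- Modulo these variables, $u_a$, $w_a$ and $\sigma_{ab}$ have eigenvalues $(3c_s^2(0)-1)H_+$, $-H_+$ and $-3H_+$.
- The pair $(\phi,\Pi)$ gives the roots of $\lambda^2+3H_+\lambda+V''(\phi_+)=0$.
- The deviation of $\Theta$ from its limit is $O(\varpi)$ plus quadratic terms, and so are its time derivatives along $\mathcal F$. Hence (11) linearizes to $\delta\dot K=-4H_+\delta K$ plus a multiple of $\varpi$.

The matrix is block triangular, and all its eigenvalues have negative real part. Lemma 2 gives a solution for all $t\ge t_1$ within $O(\varepsilon)$ of $\bar y$.

Near $t_1$ this solution coincides with the one already constructed. By analyticity in $t$, the definitions of the auxiliary variables, all the field equations, and the agreement between charts persist for all later times. The equations for $e_a$ and $\varpi$ are linear homogeneous along each $t$-line, so the frame stays nondegenerate and $n$ stays positive. The past is treated by reversing time. Cauchy's estimates bound the derivatives of $y$, which gives the statements on the curvature and on $\mathcal A$.

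*Completeness.* On a future-directed causal geodesic with affine parameter $\lambda$, let $\mathcal E=dt/d\lambda$, and let $k_a$ be the spatial components of the tangent. Then $k_ak_a\le\mathcal E^2$ and

$$
\frac{d\ln\mathcal E}{dt}=-\frac{K_{ab}k_ak_b}{\mathcal E^2}.
$$

The tensor $K_{ab}$ is bounded, and for small $\varepsilon$ it is positive definite at all sufficiently large $t$. So $\mathcal E$ is bounded to the future. Since $\Sigma$ is compact, the tangent stays in a compact set on every finite affine interval. The geodesic is therefore future complete. The same argument applies to the past. ∎

In particular, at times where the isotropic acceleration exceeds a fixed positive number, repulsion occurs at every point of these inhomogeneous models once $L$ is large.

## 6. Conclusion

For the Lagrangians satisfying (1), the limiting energy density and the repulsion effect do not depend on homogeneity or isotropy. Regular passage through the bound is possible with any analytic 3-geometry, and (15) is the exact local criterion of repulsion there. Every admissible isotropic model gives rise to an infinite-dimensional family of geodesically complete models, on every closed spatial topology.

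The same analysis shows the limits of the mechanism. Theorem 1 requires the shear and the tilt of the fluid to vanish at the bound. The solutions of Theorem 2 contain three free functions of three variables, or four with a scalar field, against eight or ten in the general solution. They are not generic, and no stability of the bounce is asserted.

Theorems 1–3 cover the equation of state $p=w\rho$ with $w>1/3$ considered in [3]. Theorem 4 requires $c_s^2<1/3$ at low density. For fluids that remain stiffer than radiation, large gradients are expected at late times even in GR [18]. Existence for non-analytic data, and Lagrangians violating the second condition in (1), remain to be studied.
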